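\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Pre}{\mathbf{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\KPL}{\mathrm{KPL}}

\title{The Degrees of the Prenex Fragments of\\ Countable G\"odel Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The prenex fragment of a G\"odel logic with a countably infinite set of
truth values is known not to be axiomatizable. We determine its recursive
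isomorphism type from the Cantor--Bendixson height of that set, for all
heights outside an explicit set of exceptional ordinals, and we show that
the full logic has the same type. Both conclusions fail at every
exceptional height. This settles the question whether countable G\"odel
logics have effective validity-equivalent prenex forms. If $\tau$ is the
first ordinal which is uncountable in the next admissible set, then all
logics of height at most $\tau$ have such forms, and some logic of height
$\tau+1$ does not.
\end{abstract}

\section{Introduction}

Each closed set $V\subseteq[0,1]$ containing $0$ and $1$ determines a
first-order G\"odel logic $\G_V$. Baaz, Preining and Zach \cite{BPZ03}
proved that its prenex fragment $\Pre_V$ is axiomatizable just when $V$ is
finite or uncountable. In \cite{BPZ07} they also characterized the
axiomatizable full logics. For countably infinite $V$ these theorems say
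that neither $\Pre_V$ nor $\G_V$ is r.e. They do not say what the degrees of
the two sets are, or whether the degrees agree.

More is known about particular full logics. H\'ajek \cite{Hajek} showed that
the logic of $V_\uparrow=\{1-1/k:k\ge1\}\cup\{1\}$ is $\Pi^0_2$-complete,
and that the logic of $V_\downarrow=\{1/k:k\ge1\}\cup\{0\}$ is not
arithmetical. Aguilera, Bydzovsky and Fern\'andez-Duque proved that the
latter is $\Pi^1_1$-complete \cite{ABF1}, and went on to compute the
complexity of $\G_V$ for sets $V$ without infinite ascending sequences
\cite{ABF2}. Baaz and Gamsakhurdia \cite{BG} asked when $\G_V$ has
\emph{effective prenex forms}, that is, when some recursive function
(which may depend on $V$) takes each sentence to a prenex sentence that is
valid just in case the first one is. They answered the question for finite
and uncountable $V$ and for $V_\uparrow$, and left the countable case open.

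The purpose of this paper is to find the degree of $\Pre_V$ and to compare
it with that of $\G_V$. The \emph{height} of a countable $V$ is the least
ordinal above the Cantor--Bendixson ranks of all its points other than $1$.
Let $N_\rho$ be the set of indices of those $\Sigma^1_1$ classes of linear
orderings which contain no well-ordering of type less than $\rho$. We define
a countable set of \emph{exceptional} ordinals and prove the following
dichotomy for every countable $\rho\ge2$ (Theorem~\ref{main}). If $\rho$ is
not exceptional, then $\Pre_V$, $\G_V$ and $N_\rho$ are recursively
isomorphic for all $V$ of height $\rho$. If $\rho$ is exceptional, there are
$V$ and $W$ of height $\rho$ such that neither $\G_V$ nor $\Pre_W$ is even
hyperarithmetical in $\Pre_V$. The first exceptional ordinal is $\tau+1$,
where $\tau$ is the first ordinal which is uncountable in the next
admissible level of $L$. As $L_\tau$ is a model of set theory without the
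power set axiom, the positive result reaches far beyond the recursive
ordinals.

\section{Syntax and semantics}

The language has the connectives $\land,\lor,\to,\bot$, both quantifiers,
and countably many predicate and function symbols of every arity; $\neg A$
stands for $A\to\bot$. A \emph{G\"odel set} is a closed $V\subseteq[0,1]$
with $0,1\in V$. An interpretation in $V$ treats function symbols
classically and gives atoms values in $V$. The value of $\bot$ is $0$, and
$\land,\lor,\forall,\exists$ are read as $\min,\max,\inf,\sup$. The
conditional $a\to b$ is $1$ if $a\le b$, and $b$ otherwise. We say that $V$
\emph{refutes} a sentence if some interpretation in $V$ gives it a value
below $1$. The sentences not refuted by $V$ form $\G_V$, and the prenex ones
among them form $\Pre_V$.

For a nonempty countable compact set $X$ of reals, $\rk X$ is the largest
Cantor--Bendixson rank of a point of $X$. Isolated points have rank $0$, and
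$\rk\emptyset=-1$. The largest rank is attained at finitely many points, the
\emph{top points}. A closed subset which omits a top point has either
smaller rank, or the same rank and fewer top points. We refer to induction
on these two quantities as induction on \emph{size}.

\begin{defn}
The \emph{lower parts} of a countable G\"odel set $V$ are the sets
$V_w=V\cap[0,w]$ with $0\le w<1$. The \emph{height} of $V$ is
$\sup_w(\rk V_w+1)$.
\end{defn}

The sets of height $1$ are the finite ones and those isomorphic to
$V_\uparrow$. They validate all quantifier shifts \cite{BPZ03}, so their
logics have effective prenex forms. Our concern is with heights $\ge2$.

An \emph{embedding} is a strictly increasing map. For countable compact
$F,U\subseteq[0,1)$, write $F\preceq U$ if there is a continuous embedding
$g\colon F\to U$ with $g(0)=0$ in case $0\in F$. Write $F\equiv U$ if
$F\preceq U\preceq F$. Let $\C$ be the class of compact subsets of
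$\Q\cap[0,1)$. Any countable compact subset of $[0,1)$ is carried to a
member of $\C$ by an order automorphism of $[0,1]$. Put
\[
\D(V)=\{U\in\C: 0\in U\text{ and }U\preceq V_w\text{ for some }w<1\}.
\]
The next two lemmas are versions of the cut-off and Herbrand arguments of
\cite{BPZ03,BPZ07}.

\begin{lem}\label{full}
A countable $V$ refutes $A$ iff $U\cup\{1\}$ refutes $A$ for some
$U\in\D(V)$. For $U\in\C$ with $0\in U$, the condition that $U\cup\{1\}$
refutes $A$ is $\Sigma^1_1$ in $U$ and $A$.
\end{lem}

\begin{proof}
A continuous embedding of G\"odel sets which fixes $0$ and $1$ commutes with
all connectives and quantifiers. This gives the direction from right to
left. If $A$ has value $v<1$ in $V$, choose $w\in(v,1)\setminus V$. The map
which fixes $V_w$ and sends the rest of $V$ to $1$ is continuous, and it too
commutes with all operations. So $V_w\cup\{1\}$ refutes $A$, and we take a
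copy of $V_w$ in $\C$.

By the L\"owenheim--Skolem theorem \cite{BPZ07}, countable domains suffice.
The truth conditions for an assignment of values in $U\cup\{1\}$ to all
sentences over such a domain are arithmetical.
\end{proof}

Let $A$ be prenex, with Herbrand form $\exists\bar v\,B$. Enumerate the
ground atoms, adding symbols if necessary so that there are infinitely many.
For a linear ordering $y$ with a least element, evaluate connectives in
$y+\{\top\}$ as above. Let $H_A(y)$ be the tree of those assignments of
values in $y+\{\top\}$ to finite initial segments of the enumeration under
which no fully evaluated ground instance of $B$ has value $\top$.

\begin{lem}\label{herbrand}
A countable $V$ refutes the prenex sentence $A$ iff some $H_A(V_w)$ is
ill-founded. If $y$ embeds in $y'$ and $H_A(y)$ is ill-founded, so is
$H_A(y')$.
\end{lem}

\begin{proof}
Suppose $A$ has a value below $w<1$. An infimum below $w$ has an instance
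below $w$, and a supremum below $w$ has all instances below $w$. Going
through the prefix, we can therefore interpret the Herbrand functions so
that all ground instances of $B$ have values below $w$. Replacing the values
above $w$ by $\top$ yields a branch of $H_A(V_w)$. Conversely, a branch
defines an interpretation on the ground terms in which $\exists\bar v\,B$,
and hence $A$, has value at most $w$. For the last claim, alter the
embedding so that it preserves the least element.
\end{proof}

\section{Relationships between orderings and sentences}

From now on $x,y,z$ are countable linear orderings, coded as orderings of
subsets of $\omega$ wherever definability is at issue. $\WO$ is the class of
well-orderings, $|x|$ is the type of $x\in\WO$, $x\res m$ is the part of $x$
below $m$, and $x^*$ is the reverse of $x$. All pointclasses are lightface.
Let $(S_e)$ be a standard enumeration of the $\Sigma^1_1$ classes of linear
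orderings, each closed under isomorphism, and put
\[
N_\rho=\{e: S_e\text{ contains no }x\in\WO\text{ with }|x|<\rho\}.
\]

The following lemma builds on the idea of \cite{BPZ03} that finiteness can
be enforced in a countable G\"odel set, because such a set contains no copy
of $\Q$. Continuity refers to the order topology.

\begin{lem}\label{coding}
From an index of a $\Sigma^1_1$ class $K$ of infinite orderings one can
compute a purely existential prenex sentence $E_K$ and a sentence $C_K$ such
that for every countable $V$:
\begin{enumerate}
\item $V$ refutes $E_K$ iff some $z\in K$ embeds in a lower part of $V$;
\item $V$ refutes $C_K$ iff some $z\in K$ embeds continuously in a lower
part of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Kleene's normal form provides a first-order sentence $\psi$, in the language
of arithmetic with a relation $\lhd$ and a further function symbol, such
that an ordering $\lhd$ of $\omega$ is in $K$ iff $(\mathbb N,\lhd)$ expands
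to a model of $\psi$. Add to $\psi$:
\begin{itemize}
\item the finitely many axioms for nonnegative parts of discretely ordered
rings, and the axiom that every number is even or odd;
\item the axioms saying that $\lhd$ is a strict linear ordering of the
universe;
\item $\forall n,i,j\,(i<j\le n\to h(n,i)\lhd h(n,j))$, where $h$ is new.
\end{itemize}
Each member of $K$ is the ordering $\lhd$ of a standard model of the
resulting sentence. In a nonstandard model, an interval of nonstandard
length can be halved into two such intervals. So $[0,n]$ contains a copy of
$\Q$ for nonstandard $n$, and $h$ transfers this copy to $\lhd$. Thus a
model whose ordering $\lhd$ embeds in $V$ is standard, and its ordering is
in $K$.

Skolemize, and replace equality by a congruence, to get a universal sentence
$\forall\bar v\,\theta$. Let ${}^\circ$ indicate double negation of all
atoms. A formula $\varphi^\circ$ takes only the values $0$ and $1$. It is
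evaluated classically, in the structure where an atom holds iff its value is
positive. With a new predicate $Q$, let $E_K$ be
\begin{align*}
\exists\bar v,a,b\,\bigl[\,&\neg\theta^\circ\ \lor\ Q(a)\ \lor\
 \bigl(a\lhd^\circ b\land(Q(b)\to Q(a))\bigr)\\
&\lor\ \bigl(\neg(a\lhd^\circ b)\land((Q(b)\to Q(a))\to Q(b))\bigr)\bigr].
\end{align*}
Its value is $1$ unless $\forall\bar v\,\theta$ holds in the classical
structure and $a\lhd b\Leftrightarrow Q(a)<Q(b)$ for all $a,b$. If these
conditions hold, its value is $s=\sup_aQ(a)$. This proves (1).

Let $l(a)$ say that $a$ has $\lhd$-predecessors but no immediate one, and
let $r(a)$ say the same of successors. Let $C_K$ be $\Gamma\to E_K$, where
$\Gamma$ is the conjunction of
\begin{align*}
&\forall a\,\bigl[l^\circ(a)\to
  \bigl(Q(a)\to\exists b\,(b\lhd^\circ a\land Q(b))\bigr)\bigr],\\
&\forall a\,\bigl[r^\circ(a)\to
  \bigl(\forall b\,(a\lhd^\circ b\to Q(b))\to Q(a)\bigr)\bigr].
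\end{align*}
A refutation of $C_K$ must give $E_K$ a value $s<1$. In that situation
$\Gamma$ has value $1$ if the embedding $Q$ is continuous, and value at most
$s$ otherwise. This proves (2).
\end{proof}

Call $z$ \emph{$x$-rich} if it has nonempty convex subsets $I_s$, indexed by
the finite sequences $s=((a_1,j_1),\dots,(a_n,j_n))$ with
$a_1>_x\dots>_xa_n$ and $j_i\in\omega$, such that $I_\emptyset=z$ and, for
each $s$ and each admissible next entry $a$, the sets $I_{s^\frown(a,j)}$,
$j\in\omega$, are disjoint subsets of $I_s$. This is a $\Sigma^1_1$
relation.

\begin{lem}\label{rich}
Let $X$ be a nonempty countable compact set of reals. If $x\in\WO$ and
$|x|\le\rk X$, then $X$ is $x$-rich. If an $x$-rich ordering embeds in $X$,
then $x\in\WO$ and $|x|\le\rk X$.
\end{lem}

\begin{proof}
For the first claim use induction on $|x|$. Given $a\in x$, there is a
strictly monotone sequence of points of $X$ of rank at least $|x\res a|$.
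Disjoint closed intervals around these points have $(x\res a)$-rich traces
on $X$.

For the second use induction on $\rk X$. Given $a\in x$, consider the
closures of the images of the sets $I_{(a,j)}$. No real lies in more than
three of them, so one of them omits all top points of $X$. As $I_{(a,j)}$ is
$(x\res a)$-rich, $x\res a$ is a well-ordering of type less than $\rk X$.
\end{proof}

\begin{cor}\label{lower}
If $V$ has height $\rho\ge2$, then $N_\rho\le_m\Pre_V$.
\end{cor}

\begin{proof}
Send $e$ to $E_K$, where $K$ consists of the infinite orderings which are
$x$-rich for some $x\in S_e$. All sufficiently large lower parts of $V$ are
infinite, so Lemmas~\ref{coding} and~\ref{rich} apply.
\end{proof}

\section{Order theoretical preliminaries}

We show that $\preceq$ is $\Delta^1_1$ on $\C$, and that each
$\equiv$-class can be named by finitely many ordinals. Both facts depend on
the labelled form of the theorem of Beckmann, Goldstern and Preining,
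applied with a higher label at $0$ than at the other points.

\begin{thm}[\cite{BGP}]\label{wqo}
$(\C,\preceq)$ is a well-quasi-ordering: in every infinite sequence $(F_n)$
there are $m<n$ with $F_m\preceq F_n$.
\end{thm}

Consequently every subclass of $\C$ has a finite \emph{basis}, a finite
subset such that each member of the subclass lies above one of its elements.
Also, there is no infinite strictly decreasing sequence of downward closed
subclasses.

In this section a \emph{cut} is a number in $\Q+\sqrt2$, and an
\emph{interval} is an open interval between two cuts. A \emph{piece} of
$F\in\C$ is its intersection with an interval; pieces belong to $\C$. For
$p\in F$, let $F^-(p)$ consist of those $G\in\C$ such that for every cut
$u<p$ there is a cut $v\in(u,p)$ with $G\preceq F\cap(u,v)$. Define $F^+(p)$
symmetrically. An interval $I\ni p$ is \emph{stable} for $p$ if all pieces
of $F\cap I$ to the left of $p$ are in $F^-(p)$ and all those to the right
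are in $F^+(p)$.

\begin{lem}\label{glue}
Let $F,U\in\C$, $p\in F$ and $q\in U$.
\begin{enumerate}
\item All sufficiently small intervals around $p$ are stable for $p$.
\item Let $I\ni p$ and $J\ni q$ be intervals. Suppose that the pieces of
$F\cap I$ to the left of $p$ are in $U^-(q)$ and those to the right are in
$U^+(q)$. Then there is a continuous embedding of $F\cap I$ in $U\cap J$
taking $p$ to $q$. It witnesses $\preceq$ unless $p=0\ne q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The downward closed classes
$\{G:G\preceq F\cap(u,v)\text{ for some }v\in(u,p)\}$ decrease as $u$
increases to $p$, so they are eventually constant. The right side is
symmetric.

(2) Divide the part of $F\cap I$ below $p$ into consecutive pieces, using
cuts which increase to $p$. Embed these in turn in $U\cap J$ below $q$,
placing the $n$th above the earlier ones and within $1/n$ of $q$. Do the
same on the right.
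\end{proof}

\begin{lem}\label{delta}
On $\C\times\C$, the relation $\preceq$ agrees with a $\Sigma^1_1$ relation
and with a $\Pi^1_1$ relation.
\end{lem}

\begin{proof}
The definition of $\preceq$ is $\Sigma^1_1$. Given $F$ and $U$, call a set
$R$ of pairs of intervals \emph{closed} if $(I,J)\in R$ whenever either
$F\cap I=\emptyset$ or the following holds. There are $p\in F\cap I$ and
$q\in U\cap J$, with $q=0$ if $p=0$, and subdivisions of $I$ and $J$ into
consecutive intervals $I_1,I_2,I_3$ and $J_1,J_2,J_3$, with $p\in I_2$ and
$q\in J_2$, such that:
\begin{itemize}
\item $(I_1,J_1)$ and $(I_3,J_3)$ are in $R$;
\item for every interval $I'\subseteq I_2$ to the left of $p$ and every cut
$u<q$ there is a cut $v\in(u,q)$ with $(I',(u,v))\in R$, and symmetrically
on the right.
\end{itemize}
Being closed is arithmetical in $F,U,R$. By Lemma~\ref{glue}(2), the set
$R_0=\{(I,J):F\cap I\preceq U\cap J\}$ is closed.

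We show by induction on the size of $F\cap I$ that each $(I,J)\in R_0$ lies
in every closed $R$. Let $g$ witness $\emptyset\ne F\cap I\preceq U\cap J$.
Take a top point $p$ of $F\cap I$, put $q=g(p)$, and choose $I_2$ stable for
$p$. Subdivide $J$ so that $g$ maps $F\cap I_i$ into $J_i$. By stability and
the continuity of $g$, the two conditions hold for $R_0$. They involve only
pieces of $F\cap I$ which omit $p$, so they hold for $R$ by induction.

Hence, for an interval $I\supseteq[0,1]$, we have $F\preceq U$ iff $(I,I)$
belongs to all closed sets. This is $\Pi^1_1$.
\end{proof}

The notations in the next proof are modelled on Montalb\'an's invariants for
plain embeddability \cite{Mont} and on the unbounded sums of \cite{BGP}.

\begin{lem}\label{names}
For each $F\in\C$ with $0\in F$ there are ordinals
$\beta_1,\dots,\beta_n\le\rk F$ and a $\Sigma^1_1$ relation $\Phi$ with the
following property. Whenever $y_1,\dots,y_n$ are well-orderings of these
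types, the class $\{G:\Phi(y_1,\dots,y_n,G)\}$ is nonempty and consists of
sets $G\in\C$ with $G\equiv F$.
\end{lem}

\begin{proof}
Let $y\in\WO$. A \emph{term} over $y$ is a finite, possibly empty, sequence
of basic terms. A \emph{basic term} is a triple $(a,\sigma^-,\sigma^+)$,
where $a\in y$ is its \emph{label} and $\sigma^-,\sigma^+$ are finite sets
of terms in which only labels below $a$ occur. By recursion on the largest
label we assign to each term $t$ a set $F_t\in\C$ with $0\notin F_t$.

For a sequence of basic terms, place rational affine copies of their sets in
consecutive disjoint subintervals of $(0,1)$. For $(a,\sigma^-,\sigma^+)$,
take the \emph{centre} $1/2$, and fix disjoint rational segments increasing
to it. Reserve infinitely many segments for each term $t$ with labels below
$a$. Put a copy of $F_t$ in each of these, unless $F_s\preceq F_t$ for some
$s\in\sigma^-$. Treat the right of the centre in the same way, using
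$\sigma^+$. All placements follow a fixed recursive scheme.

The relation $G=F_t$ is $\Sigma^1_1$ in $y,t,G$ for $y\in\WO$. Indeed, it
says that there are a family $(F_s)$ with $F_t=G$ and a relation $R$ on
terms such that the recursion equations hold with $R$ in place of $\preceq$,
the $\Sigma^1_1$ relation of Lemma~\ref{delta} holds for the pairs in $R$,
and the $\Pi^1_1$ relation fails for the other pairs. By induction, such a
family lies in $\C$ and is the intended one. Induction and
Lemma~\ref{glue}(2) also show that, if labels are read as ordinals, $F_t$ is
independent of $y$ up to continuous embeddings in both directions which
respect the summands and their centres.

We claim that every $F\in\C$ has a term $t$, with labels at most $\rk F$,
such that $F\equiv F_t$ if $0\notin F$, and $F\equiv F_t-\min F_t$ if
$0\in F$. The proof is by induction on $\rk F$. Call $F\cap I$ a \emph{cell}
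around $p$ if $I$ is stable for $p$ and $p$ is the only top point of
$F\cap I$. Each point has arbitrarily small cells around it. Remove first a
cell around $0$, if $0\in F$, and then repeatedly a cell around a top point
of a remaining piece. By induction on size, this divides $F$ into finitely
many consecutive cells.

Consider one of them, around a point $p$ of rank $\beta$. Among the terms
$t$ with labels below $\beta$, let $\sigma^\pm$ be a finite basis for those
with $F_t\notin F^\pm(p)$. The set $G$ assigned to
$(\beta,\sigma^-,\sigma^+)$ then has on its left the sets $F_t\in F^-(p)$
with labels below $\beta$, each infinitely often, and likewise on its right.
The classes $F^\pm(p)$ are closed under pieces and finite ordered sums. So
Lemma~\ref{glue}(2) embeds $G$ in the cell, with the centre going to $p$.
Conversely, a piece of the cell on one side of $p$ omits $0$ and has rank
below $\beta$. By induction and stability it is equivalent to one of the
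$F_t$ occurring on that side of $G$. So the cell embeds in $G$, with $p$
going to the centre. If $p=0$, then $F^-(p)=\{\emptyset\}$ and the centre is
the minimum of $G$. The sequence of these basic terms proves the claim.

Finally, let $\beta_1,\dots,\beta_n$ be the labels in the term for the given
$F$. The relation $\Phi$ says that there is a copy $y$ of $y_i+1$, for the
$i$ with $\beta_i$ largest, with marked points whose initial segments are
isomorphic to $y_1,\dots,y_n$, and that $G=F_t-\min F_t$ for the
corresponding term $t$ over $y$.
\end{proof}

\begin{lem}\label{bound}
There is a $\Sigma^1_1$ relation between $U\subseteq\Q\cap[0,1)$ and $x$
which, for $x\in\WO$, holds iff $U\in\C$ and $\rk U\le|x|$.
\end{lem}

\begin{proof}
Require a function $r\colon U\to x+1$ which has a maximum on every nonempty
$U\cap I$, attained at only finitely many points. If $U\in\C$ and
$\rk U\le|x|$, the Cantor--Bendixson rank is such a function. Conversely,
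let $r$ be given and let $a$ be in the closure of $U$. Choose $I\ni a$ with
the least possible maximum, and shrink it so as to omit the maximum points
other than $a$. The maximum does not drop. So $a\in U$, and $r$ is smaller
at all nearby points than at $a$. Hence $U$ is closed, and by induction $r$
bounds the rank.
\end{proof}

\section{Recursion theoretical preliminaries}

Write $\alpha^+$ for the least admissible ordinal above
$\max(\alpha,\omega)$, and $\KPL$ for Kripke--Platek set theory with
infinity and the axiom of constructibility. A \emph{rank function} on a tree
is a map into an ordering which decreases strictly along extensions. We use
four standard facts \cite{Barwise,Sacks}.
\begin{enumerate}
\item[(F1)] If a family of well-founded trees is an element of an admissible
set, so is the family of their ordinal rank functions.
\item[(F2)] If an $\omega$-model of $\KPL$ has an ordinal of order type
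$\alpha$, then $L_{\alpha^+}$ is an initial part of the model (Ville's
truncation lemma).
\item[(F3)] If $c$ is a well-ordering of $\omega$ of type $\alpha$, every
ordinal below $\alpha^+$ is the type of a well-ordering recursive in $c$.
\item[(F4)] Suppose $\alpha$ is uncountable in $M=L_{\alpha^+}$. Then the
$\Sigma_1$ projectum of $\alpha^+$ exceeds $\omega$, so every subset of
$\omega$ which is $\Sigma_1$ over $M$ with parameters belongs to $M$. By
condensation, every subset of $\omega$ in $M$ is the $\beta$th constructible
set for some $\beta<\alpha$.
\end{enumerate}

\begin{defn}
An ordinal is \emph{describable} if it is the least type of a well-ordering
in some $S_e$. An ordinal $\rho$ is \emph{exceptional} if
$\alpha<\rho<\alpha^+$ for some describable $\alpha$ which is uncountable in
$L_{\alpha^+}$. We put
$\lambda(\rho)=\sup\{\alpha+1:\alpha<\rho,\ \alpha\text{ describable}\}$.
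\end{defn}

Describability is a failure of $\Sigma^1_1$-reflection without parameters.
Our use of $\omega$-models below is a familiar device from the study of such
reflection \cite{Gost,Agu}. Recall that $\delta^1_2$ is the supremum of the
types of the $\Delta^1_2$ well-orderings of $\omega$.

\begin{prop}\label{tau}
Let $\tau$ be least such that $\tau$ is uncountable in $L_{\tau^+}$. Then
$\tau+1$ is the least exceptional ordinal, and every exceptional ordinal is
below $\delta^1_2$.
\end{prop}

\begin{proof}
Collapsing a countable elementary submodel of an admissible level above
$\omega_1$ shows that $\tau$ is countable. Consider the $\Sigma^1_1$ class
of orderings isomorphic to an uncountable ordinal of some countable
$\omega$-model of $\KPL$. By (F2) its least well-ordered type is $\tau$. So
$\tau$ is describable, and the first claim follows. If $S_e\cap\WO$ is
nonempty, it has a $\Delta^1_2$ member by the $\Sigma^1_2$ basis theorem.
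Hence $\alpha^+\le\delta^1_2$ for all describable $\alpha$, by (F3).
\end{proof}

Put $S_e$ in normal form: $x\in S_e$ iff there is $u\in\omega^\omega$ such
that, for every $n$, the restrictions of $x$ and $u$ to $\{0,\dots,n-1\}$
satisfy a recursive condition. Let $T_e(y)$ be the tree of sequences
$(f(i),u(i))_{i<n}$ in which $f$ is a partial injection into $y$, and the
ordering induced by $f$ together with $u$ satisfies the conditions up to
$n$. Then $T_e(y)$ is ill-founded iff some member of $S_e$ embeds in $y$.

For each infinite describable $\alpha$, fix a class with least well-ordered
type $\alpha$. We use only its members with field $\omega$, so that $f$ is
total, and we call the resulting tree $T(y)$. Order $\alpha\times\omega$
lexicographically, and let $(f,u)$ be the leftmost branch of $T(\alpha)$.

\begin{lem}\label{left}
$f$ maps $\omega$ onto $\alpha$. If $(\beta_i,u(i))_{i<k}$ lies on a branch
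of $T(\alpha)$ and $\beta_i\le f(i)$ for all $i<k$, then $\beta_i=f(i)$ for
all $i<k$.
\end{lem}

\begin{proof}
The second claim holds because $(f,u)$ is leftmost. The ordering induced by
$f$ has type exactly $\alpha$, by the minimality of $\alpha$. If $f'$ is its
isomorphism onto $\alpha$, then $(f',u)$ is a branch and $f'\le f$
pointwise. So $f=f'$.
\end{proof}

\begin{defn}
An ordinal $\beta$ is \emph{fixed below} $\rho$ if there is a $\Sigma^1_1$
relation $B(x,y)$ such that
\begin{enumerate}
\item $B(x,y)$ and $x\in\WO$ imply $y\in\WO$ and $|y|=\beta$;
\item $B(x,y)$ holds for some $y$ and some $x\in\WO$ with $|x|<\rho$.
\end{enumerate}
\end{defn}

We may close $B$ upward under embeddings of $x$. Then there is $\delta<\rho$
such that every $x\in\WO$ with $|x|\ge\delta$ has a $y$ with $B(x,y)$. Call
a describable $\alpha$ \emph{initial} if no describable $\gamma<\alpha$ has
$\gamma^+=\alpha^+$.

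\begin{lem}\label{fix}
Let $\alpha$ be describable.
\begin{enumerate}
\item Every $\beta\le\alpha$ is fixed below $\alpha^+$.
\item If $\alpha$ is initial, there is a $\Sigma^1_1$ class whose
well-ordered members are exactly the orderings of type $\alpha$.
\item If $\alpha$ is countable in $L_{\alpha^+}$, then every
$\beta<\alpha^+$ is fixed below $\alpha+1$ and is countable in
$L_{\alpha^+}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\alpha<\ck$, all the ordinals concerned have recursive copies and the
claims are immediate. Assume $\alpha\ge\ck$.

(1) Let $\beta<\alpha$, say $\beta=f(k-1)$. Let $B(x,y)$ say that there are
an ordering $x'$ embeddable in $x$ and a node $s=(m_i,u_i)_{i<k}$ on a
branch of $T(x')$ such that $y\cong x'\res m_{k-1}$ and the following trees
have rank functions into $x$:
\begin{itemize}
\item the trees $T(x'\res m)$, for $m\in x'$;
\item the subtrees of $T(x')$ above the nodes of length $k$ to the left
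of~$s$.
\end{itemize}
If $x\in\WO$, these conditions force $x'$ to have type $\alpha$ and $s$ to
lie on the leftmost branch, so $|y|=\beta$. By (F1) they can be met with
$|x|<\alpha^+$. For $\beta=\alpha$, require $y\cong x'$ instead.

(2) We first show that $T(\gamma)$ has rank less than $\alpha$ for every
$\gamma<\alpha$. If not, let $\gamma$ be the least counterexample. Consider
the $\Sigma^1_1$ class of all $y$ such that, for some $x$ in the class
describing $\alpha$, the tree of finite $x$-descending sequences has a map
into $T(y)$ preserving proper extension. If $y\in\WO$ and $|y|<\alpha$, then
$T(y)$ is well-founded, so such an $x$ must be a well-ordering. Thus $y$ is
in the class iff $T(y)$ has rank at least $\alpha$. It follows that $\gamma$
is describable. By (F1), $\gamma<\alpha<\gamma^+$, so $\gamma^+=\alpha^+$
and $\alpha$ is not initial.

Now take the class of $x$ such that $T(x)$ is ill-founded and every
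$T(x\res m)$ has a rank function into $x$.

(3) Let $\alpha_0\le\alpha$ be initial with $\alpha_0^+=\alpha^+$. The first
constructible bijection $\omega\to\alpha_0$ belongs to $L_{\alpha^+}$. Let
$c$ be the ordering of $\omega$ which it induces. By (F3), some program
computes from $c$ a well-ordering of type $\beta$. In particular, $\beta$ is
countable in $L_{\alpha^+}$.

Let $B(x,y)$ say that $x$ is in the class given by (2) for $\alpha_0$, and
that the program computes $y$ from an ordering $c'$ which, in some
$\omega$-model of $\KPL$, is induced by the first bijection of $\omega$ with
an ordinal isomorphic to $x$. If $x\in\WO$, then $|x|=\alpha_0$, and $c'=c$
by (F2). The model $L_{\alpha^+}$ shows that the condition can be met.
\end{proof}

\begin{cor}\label{fixed}
If $\rho$ is not exceptional, every $\beta<\lambda(\rho)$ is fixed below
$\rho$.
\end{cor}

\begin{proof}
Take a describable $\alpha$ with $\beta\le\alpha<\rho$. Use
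Lemma~\ref{fix}(1) if $\alpha^+\le\rho$, and Lemma~\ref{fix}(3) otherwise.
\end{proof}

\section{Reducibility results}

A G\"odel set need not have a definable copy. However, below any given rank
the class $\D(V)$ is determined by finitely many forbidden sets. At a
nonexceptional height these sets can be named.

\begin{thm}\label{positive}
Let $V$ be countable, of nonexceptional height $\rho\ge2$. Then $\Pre_V$,
$\G_V$ and $N_\rho$ are recursively isomorphic. Moreover, $\G_V$ has
effective prenex forms, and these can be taken purely existential.
\end{thm}

\begin{proof}
We show that $\G_V\le_mN_\rho$. Put $\lambda=\lambda(\rho)$, and let
$F_1,\dots,F_k$ be a basis for
\[
\{U\in\C:0\in U,\ \rk U<\lambda,\ U\notin\D(V)\}.
\]
Lemma~\ref{names} and Corollary~\ref{fixed} provide $\Sigma^1_1$ relations
$B_i(x,G)$ and an ordinal $\delta<\rho$ such that, for $x\in\WO$:
\begin{itemize}
\item $B_i(x,G)$ implies $G\in\C$ and $G\equiv F_i$;
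\item if $|x|\ge\delta$, then $B_i(x,G)$ holds for some $G$.
\end{itemize}
For a sentence $A$, let $X_A$ be the class of all $x$ for which there are
$U,G_1,\dots,G_k$ such that
\begin{enumerate}
\item[(a)] $0\in U\in\C$ and $\rk U\le|x|$;
\item[(b)] $U\cup\{1\}$ refutes $A$;
\item[(c)] $B_i(x,G_i)$ and $G_i\not\preceq U$ for all $i$.
\end{enumerate}
We express these conditions by the $\Sigma^1_1$ relations supplied by
Lemmas~\ref{bound}, \ref{full} and~\ref{delta}. They have their intended
meaning whenever $x\in\WO$. So $X_A$ is $\Sigma^1_1$, with an index
computable from $A$.

Suppose $V$ refutes $A$. By Lemma~\ref{full}, (b) holds for some
$U\in\D(V)$. Continuous embeddings do not lower ranks, so $\rk U<\rho$. Also
$F_i\not\preceq U$, since $F_i\notin\D(V)$. Hence $X_A$ contains a
well-ordering of type $\max(\delta,\rk U)<\rho$.

Conversely, suppose $X_A$ contains a well-ordering of type less than $\rho$,
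and take one of least type. This type is describable, so it is less than
$\lambda$. The accompanying $U$ therefore has rank less than $\lambda$ and
lies above no $F_i$. By the choice of the basis, $U\in\D(V)$, and $V$
refutes $A$.

Together with Corollary~\ref{lower} we obtain
$N_\rho\le_m\Pre_V\le_m\G_V\le_mN_\rho$, and the first reduction produces
purely existential sentences. Padding indices and adding vacuous quantifiers
makes the reductions injective. Myhill's theorem then gives the
isomorphisms.
\end{proof}

The next proposition shows that these isomorphism types form a well-ordered
chain, and says exactly when two heights give the same type.

\begin{prop}\label{chain}
Let $2\le\rho<\rho'$ be countable and nonexceptional. Then
$N_\rho\le_mN_{\rho'}$. The reverse reduction exists iff either
$[\rho,\rho')$ contains no describable ordinal, or
$\alpha<\rho<\rho'<\alpha^+$ for some describable $\alpha$.
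\end{prop}

\begin{proof}
If $\xi$ is fixed below $\zeta$ by $B$, then $N_\xi\le_mN_\zeta$. To see
this, send $e$ to the class of $x$ such that, for some $y$ with $B(x,y)$, a
member of $S_e$ embeds in a proper initial segment of $y$.

If $[\rho,\rho')$ contains no describable ordinal, then $N_\rho=N_{\rho'}$.
Assume that it contains one. By Corollary~\ref{fixed}, all ordinals
$\le\rho$ are fixed below $\rho'$, so $N_\rho\le_mN_{\rho'}$. If
$\alpha<\rho<\rho'<\alpha^+$ with $\alpha$ describable, then $\rho'$ is
fixed below $\rho$ by Lemma~\ref{fix}(3), so $N_{\rho'}\le_mN_\rho$.

In the remaining case $\alpha^+\le\rho'$ for all describable $\alpha<\rho$.
Put $\lambda=\lambda(\rho)$. We have $e\in N_\rho$ iff all the trees
$T_e(\beta)$, $\beta<\lambda$, are well-founded. If they are, they have rank
functions into a single $\delta<\rho'$. For if $\beta^+\le\lambda$ for all
$\beta<\lambda$, we may take $\delta=\lambda$. Otherwise
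$\lambda^+=\alpha^+\le\rho'$ for some describable $\alpha<\rho$, and (F1)
applies.

As $\lambda$ is fixed below $\rho'$, the class of $x$ which yield a copy of
$\lambda$ and admit such rank functions reduces $N_\rho$ to the complement
of $N_{\rho'}$. If also $N_{\rho'}\le_mN_\rho$, there would be a recursive
$g$ with $e\in N_\rho\Leftrightarrow g(e)\notin N_\rho$. But the recursion
theorem gives an $e$ with $S_e=S_{g(e)}$.
\end{proof}

\section{Nonreducibility results}

At an exceptional height we build a G\"odel set in which finitely many
ordinals are attached to two-sided limit points. The full logic can locate
these points, while the prenex fragment is unaffected by them. The ordinals
are chosen to encode the hyperjump of the prenex fragment.

\begin{thm}\label{negative}
For every exceptional $\rho$ there are countable G\"odel sets $V$ and $W$ of
height $\rho$ such that the complement of the hyperjump of $\Pre_V$ is
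many-one reducible to both $\G_V$ and $\Pre_W$. In particular, neither
$\G_V$ nor $\Pre_W$ is hyperarithmetical in $\Pre_V$.
\end{thm}

\begin{proof}
Let $\alpha$ be the initial describable ordinal with
$\alpha<\rho<\alpha^+$, and put $M=L_{\alpha^+}$. Some ordinal of $M$ is
uncountable in $M$, so $\alpha$ is too, by Lemma~\ref{fix}(3).

\emph{The ordinals.} Let $Y_\gamma=(\omega^\gamma+1)+(\omega^\gamma+1)^*$,
and let $Y_\gamma\cdot n$ be the sum of $n$ copies of it. Let $\Theta$ be
the set of prenex $A$ such that $H_A(Y_\gamma\cdot n)$ is well-founded for
all $\gamma<\rho$ and $n\ge1$. The family of all these trees belongs to $M$.
So $\Theta$ is $\Sigma_1$ over $M$ by (F1), and $\Theta\in M$ by (F4). The
hyperjump $\mathcal O^\Theta$ is given by the well-foundedness of trees
uniformly recursive in $\Theta$. The same argument therefore shows that
$\mathcal O^\Theta\in M$.

By (F4), $\mathcal O^\Theta$ is the $\beta$th constructible set for some
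$\beta<\alpha$. Let $(f,u)$ be the leftmost branch of $T(\alpha)$. By
Lemma~\ref{left} we can choose $k$ with $f(k-1)=\beta$. Put $\beta_i=f(i)$
for $i<k$.

\emph{The G\"odel sets.} Let $D_i=\omega+1+(\omega^{1+\beta_i})^*$, and call
the middle point $p_i$. Choose $\alpha\le\gamma_0\le\gamma_1\le\cdots$ with
$\sup_j(\gamma_j+1)=\rho$. The orderings
\begin{align*}
V&=D_0+\dots+D_{k-1}+(Y_{\gamma_0}+Y_{\gamma_1}+\cdots)+1,\\
W&=D_0+\dots+D_{k-1}+\omega^\rho+1
\end{align*}
are countable and complete, so we can realize them as G\"odel sets. Both
have height $\rho$, since $\rk D_i=1+\beta_i<\alpha$.

Each $D_i$ embeds in $Y_\alpha$. So every lower part of $V$ embeds in some
$Y_\gamma\cdot n$ with $\gamma<\rho$, and each of the latter embeds in a
lower part of $V$. Lemma~\ref{herbrand} gives $\Pre_V=\Theta$.

\emph{The sentences.} For $n\in\omega$, let $K_n$ be the class of orderings
$z$ for which there are an $x$ in the class of Lemma~\ref{fix}(2), elements
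$m_0,\dots,m_{k-1}$ of $x$, and elements $q_0<\dots<q_{k-1}$ of $z$ such
that:
\begin{enumerate}
\item[(a)] $z$ is $x$-rich;
\item[(b)] $(m_i,u(i))_{i<k}$ lies on a branch of $T(x)$;
\item[(c)] each $q_i$ is a limit from both sides, and
$(\omega^{1+x\res m_i})^*$ embeds in the interval $(q_i,q)$ of $z$ for every
$q>q_i$;
\item[(d)] some $\omega$-model of $\KPL$ has an ordinal
$b\cong x\res m_{k-1}$ and satisfies ``$n$ belongs to the $b$th
constructible set.''
\end{enumerate}
Exponentiation in (c) is the usual recursive operation on linear orderings.
Only the finitely many integers $k,u(0),\dots,u(k-1)$ enter as parameters.
Hence $K_n$ is $\Sigma^1_1$, uniformly in $n$. It suffices to prove
\[
n\in\mathcal O^\Theta
\iff V\text{ refutes }C_{K_n}
\iff W\text{ refutes }E_{K_n}.
\]

Suppose $n\in\mathcal O^\Theta$. Take a lower part of $V$, or of $W$, which
includes all $D_i$ and has rank at least $\alpha$. It belongs to $K_n$, as
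witnessed by $x=\alpha$, $m_i=\beta_i$, $q_i=p_i$ and the model $M$. For (c),
note that every nonempty final segment of $\omega^{1+\beta_i}$ has type
$\omega^{1+\beta_i}$. The identity is a continuous embedding, so
Lemma~\ref{coding} gives both refutations.

Conversely, let $g$ embed some $z\in K_n$ continuously in a lower part of
$V$, or arbitrarily in a lower part of $W$. By (a) and Lemma~\ref{rich}, $x$
is a well-ordering, and so its type is $\alpha$. Put $\beta_i'=|x\res m_i|$
and $a_i=\inf\{g(q):q>q_i\}$. By (c), $a_i$ is a limit from the right, and
each of its right neighbourhoods contains a copy of
$(\omega^{1+\beta_i'})^*$. We claim that $a_i$ lies in
$D_i'=\{d\in D_i:d\ge p_i\}$.

In the case of $V$, continuity implies that $a_i=g(q_i)$ is a limit from
both sides. The only such points of $V$ are $p_0,\dots,p_{k-1}$, so
$a_i=p_i$. In the case of $W$, every limit from the right lies in one of the
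$k$ convex sets $D_j'$, and these contain no infinite ascending sequence.
But there is such a sequence between $a_i$ and $a_{i+1}$, because $q_{i+1}$
is a limit from the left. So $a_0<\dots<a_{k-1}$ lie in different sets
$D_j'$, and the claim follows.

Small right neighbourhoods of $a_i$ thus lie within the summand
$(\omega^{1+\beta_i})^*$ of $D_i$. It follows that $\beta_i'\le\beta_i$ for
all $i<k$. By (b) and Lemma~\ref{left}, equality holds throughout. In
particular, the ordinal $b$ in (d) has type $\beta$. By (F2), the model
computes the $\beta$th constructible set correctly, and so
$n\in\mathcal O^\Theta$.
\end{proof}

Theorems~\ref{positive} and~\ref{negative} and Proposition~\ref{tau} combine
to give the main result.

\begin{thm}\label{main}
For a countable ordinal $\rho\ge2$ the following are equivalent, where $V$
ranges over the countable G\"odel sets of height $\rho$.
\begin{enumerate}
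\item $\rho$ is not exceptional.
\item All $\Pre_V$ and all $\G_V$ are recursively isomorphic to $N_\rho$.
\item All $\Pre_V$ have the same hyperdegree.
\item All $\G_V$ have effective prenex forms.
\end{enumerate}
These conditions hold if $\rho\le\tau$ or $\rho\ge\delta^1_2$, and they fail
for $\rho=\tau+1$.
\end{thm}

\section{Conclusion}

For uncountable G\"odel sets, a gap in complexity between a logic and its
prenex fragment arises only from the behaviour of the set near $0$
\cite{BPZ07,BG}. For countable sets the gap has a different source. Prenex
sentences depend only on plain embeddings into the set, whereas arbitrary
sentences depend on continuous ones. At a nonexceptional height, the
additional information amounts to finitely many ordinals, each of which can
be defined within a prenex sentence. At an exceptional height it can include
the hyperjump of the whole prenex fragment.

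Theorem~\ref{main} identifies all heights at which this happens. We have not
determined which degrees occur at an exceptional height, or which individual
G\"odel sets of such a height have effective prenex forms.

\end{document}
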